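\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,mathtools}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\NA}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title[Nichols algebras over semisimple Hopf algebras]
{Nichols algebras of rank at least two\\ over semisimple Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

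\begin{abstract}
We study finite-dimensional Nichols algebras of braid-indecomposable tuples of
at least two simple Yetter-Drinfeld modules over an arbitrary semisimple complex
Hopf algebra $H$. After a canonical reduction, which preserves the Hilbert
series, the simple summands have dimension at most six if the rank is at least
nine. They have dimension one if $\dim H$ is odd, and their dimension is bounded
by an absolute constant if $H$ is a Kac algebra. The results hold in integral
braided fusion categories, where the bound six is attained. The proofs combine
the Weyl groupoid with divisibility properties of the $S$-matrix.
\end{abstract}

\maketitle

\section*{Introduction}

The Lifting Method \cite{AS} approaches a finite-dimensional complex Hopf
algebra through its coradical. If the coradical is a Hopf subalgebra $H$, then
$H$ is semisimple, and the first task is to find the Yetter-Drinfeld modules
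over $H$ whose Nichols algebra is finite-dimensional.

For abelian groups this was done by Heckenberger \cite{H06,H09} by means of the
Weyl groupoid, which was later extended to arbitrary Hopf algebras
\cite{AHS,HSbook}. Following \cite{HS}, Heckenberger and Vendramin proved in
\cite{HV2} that two simple Yetter-Drinfeld modules over a group have dimension
at most six, provided that their supports generate the group, their double
braiding is non-trivial, and the Nichols algebra of their sum is
finite-dimensional. This bound led to the classification over groups in all
ranks at least two \cite{HVrank2,HV}. Li \cite{Li1} treated rank two over
groups with a $3$-cocycle. Over groups of odd order, every finite-dimensional
Nichols algebra is of diagonal type \cite{AHV}; the proof uses the
Feit-Thompson theorem.

All this work rests on the support of a Yetter-Drinfeld module, which is a union
of conjugacy classes. Over a general semisimple Hopf algebra there is no such
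set, and there is no classification of the Hopf algebras either. The results
known to us concern particular Hopf algebras or categories, see for example
\cite{LLZ,WWH,Li2}.

In this paper we obtain dimension bounds over all semisimple Hopf algebras, and
more generally in integral braided fusion categories. We consider
braid-indecomposable tuples of $\theta\ge2$ simple objects with a finite Nichols
algebra. The assumption that the supports generate the group is replaced by the
assumption that the tuple is \emph{reduced}. This can always be achieved without
changing the Hilbert series. Theorem~\ref{thm:main} then makes three claims. If
$\theta\ge9$, all entries have dimension at most six. If the category has odd
dimension, all entries are invertible. If the category is unitary, the
dimensions are bounded by an absolute constant.

The first bound is optimal for every $\theta\ge9$, although dimension six does
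not occur in the classification over groups; see Example~\ref{exa:six}. The
second claim reduces the problem over semisimple Hopf algebras of odd dimension
to the list in \cite{H09}, see Corollary~\ref{cor:odd}, and needs no solvability
theorem. The third claim covers all Kac algebras, and we know of no semisimple
complex Hopf algebra which is not one. We do not treat the case $\theta=1$. For
$2\le\theta\le8$ and categories of even dimension we need unitarity, and our
constant $10^{13}$ is surely far from optimal.

In place of the support we use the traces of double braidings. We show in
Proposition~\ref{pro:edge} that two of these traces are under control as soon as
$(\ad V)(W)$ and $(\ad V)^2(W)$ are simple. This plays the role of the estimates
on the size of the support in \cite[\S5]{HV2}. On the other hand, if a prime
$\ell$ divides $\dim V$, then $V\ot V^*$ has a non-trivial constituent of
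dimension prime to $\ell$, and the traces attached to it satisfy strong
divisibility conditions. This argument goes back to Burnside and was used for
fusion categories in \cite{ENO}. The idea of moving to a favourable object of
the Weyl groupoid is taken from \cite{HV2}. Our treatment of large rank was
suggested by the theory of root-graded Lie algebras \cite{BM}.

Section~\ref{section:preliminaries} collects facts on fusion categories and
introduces reduced tuples. Section~\ref{section:examples} contains examples. In
Section~\ref{section:roots} we set up root systems in the generality we need.
The main theorem and its consequences are stated in
Section~\ref{section:Nichols}, and the theorem is proved in
Section~\ref{section:proof}.

\section{Preliminaries}
\label{section:preliminaries}

\subsection{Integral braided fusion categories}

We refer to \cite{EGNO} for standard facts. Throughout, $\cC$ is a braided
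fusion category over $\C$ which is \emph{integral}: every object $A$ has an
integer Frobenius-Perron dimension $d_A=\dim A$. We use the spherical structure
with $\tr(\id_A)=d_A$. The main example is the category of finite-dimensional
Yetter-Drinfeld modules over a semisimple Hopf algebra $H$. There $d_A$ is the
usual dimension and $\dim\cC=(\dim H)^2$, and $\cC$ is unitary if $H$ is a Kac
algebra.

A \emph{constituent} of an object is a simple subobject. The twist of a simple
object $U$ is a root of unity $q_U=q_{U^*}$. We write $\tr_B$ for the partial
trace over a last tensor factor $B$. For simple $U$ and $f\in\End(A\ot B)$,
\begin{gather}
  \tr_U(c_{U,U}^{\pm1})=q_U^{\pm1},\label{eq:curl}\\
  \tr_B\big((\id_A\ot\gamma)^{-1}(f\ot\id_V)(\id_A\ot\gamma)\big)
  =\tr_B(f)\ot\id_V,\label{eq:slide}
\end{gather}
where $\gamma$ is $c_{V,B}$ or $c_{B,V}^{-1}$. The mirror images of these rules
hold for partial traces over a first factor.

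Let $D_{A,B}=c_{B,A}c_{A,B}$. We say that $A$ \emph{centralizes} $B$ if
$D_{A,B}=\id$. The objects centralizing $A$ form a fusion subcategory. If $A$
and $B$ are simple, then $D_{A,B}$ acts on a constituent $Z$ of $A\ot B$ by
$q_Z/(q_Aq_B)$. Moreover,
\begin{equation}
  \label{eq:J}
  D_{A\ot V,B}=(\id\ot D_{V,B})J_B,\quad
  J_B=(\id\ot c_{V,B})^{-1}(D_{A,B}\ot\id)(\id\ot c_{V,B}).
\end{equation}
For simple $U$ define numbers $\chi_U(A)$ and $T_U(A)$ by
\[
  \tr_A(D_{U,A})=\chi_U(A)\,\id_U,\qquad T_U(A)=d_A-\chi_U(A).
\]
Then $\chi_U$ is a character of the Grothendieck ring $K_0(\cC)$, and
$\chi_U(A^*)=\chi_{U^*}(A)=\overline{\chi_U(A)}$.

For an algebraic number $z$ let $\|z\|$ be the largest absolute value of a
Galois conjugate of $z$. A non-zero algebraic integer has $\|z\|\ge1$. For a
prime $\ell$ let $n_\ell$ be the largest power of $\ell$ dividing $n$.

\begin{lem}
  \label{lem:T}
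  Let $U$ and $Y$ be simple objects and let $\ell$ be a prime.
  \begin{enumerate}
    \item $T_Y(U)$ is an algebraic integer and $d_YT_Y(U)=d_UT_U(Y)$. It is zero
      if $Y$ centralizes $U$, and has positive real part otherwise.
    \item If $\ell\nmid d_Y$, then $T_Y(U)/(d_U)_\ell$ is an algebraic integer.
    \item If $\ell\mid d_U$, then $U\ot U^*$ has a constituent other than $\one$
      of dimension prime to $\ell$.
    \item Let $\lambda\ne1$ be a root of unity and $r$ a rational number such
      that $(1-\lambda)r$ is an algebraic integer. Then $r\in\Z$, or
      $\lambda=-1$ and $2r\in\Z$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Characters of $K_0(\cC)$ take algebraic integer values. Further,
  $d_YT_Y(U)=\tr(\id-D_{Y,U})$, and the eigenvalues of $D_{Y,U}$ are roots of
  unity. This gives (1), and (2) follows from (1). Claim (3) holds since $\one$
  has multiplicity one in $U\ot U^*$. In (4), if $n$ is the denominator of $r$,
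  then $(1-\lambda)/n$ is an algebraic integer, so $n\le\|1-\lambda\|$.
\end{proof}

\begin{lem}
  \label{lem:odd}
  Assume that $\dim\cC$ is odd. Then all simple objects have odd dimension and
  twists of odd order. If $U$ is simple of dimension three, then $U\ot U^*$ has
  a constituent $g\not\simeq\one$ which centralizes $U$ and has $q_g=1$.
\end{lem}

\begin{proof}
  In an integral modular category, the dimensions of the simple objects divide
  the dimension of the category \cite[Thm.~2.11]{ENO}, and the orders of the
  twists divide its cube \cite{Et}. Applied to the Drinfeld center of $\cC$,
  this gives the first claim. By \cite[Cor.~8.2]{NS}, $\one$ is the only
  self-dual simple object. Hence $U\ot U^*\simeq\one\oplus A\oplus A^*$ with
  $d_A=4$, and $A$ has an invertible constituent $g$. Since
  $g\ot U\simeq U\simeq g^*\ot U$, the mutually inverse scalars $D_{g,U}$ and
  $D_{g^*,U}$ both equal $q_g^{-1}$. Thus $q_g^2=1$, and so $q_g=1$.
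\end{proof}

The next lemma is the only place where unitarity is used.

\begin{lem}
  \label{lem:unitary}
  Assume that $\cC$ is unitary. Let $U$ and $W$ be simple and let $Y$ be a
  constituent of $W\ot W^*$. Then $\|T_Y(U)\|\le4\|T_W(U)\|$.
\end{lem}

\begin{proof}
  Passing to the Drinfeld center, we may assume that $\cC$ is modular with
  unitary braiding \cite{Mu2,Ga}. For simple $A$ put
  $s(U,A)=\chi_U(A)/d_A$, so that $T_A(U)=d_U(1-s(U,A))$. Let $P$ be the
  orthogonal projection of $W\ot W^*\ot U$ onto $Y\ot U$. Then
  $\omega(f)=\tr(fP)/(d_Yd_U)$ is a state on $\End(W\ot W^*\ot U)$. By
  \eqref{eq:J} and \eqref{eq:slide}, $D_{W\ot W^*,U}=DJ$ for unitaries $D$ and
  $J$ with $\omega(J)=s$ and $\omega(D)=\bar s$, where $s=s(U,W)$. Also,
  $\omega(DJ)=s(U,Y)$. Now
  \[
    1-DJ=(1-D)+(1-J)-(1-D)(1-J),
  \]
  and $|\omega((1-D)(1-J))|\le2-s-\bar s$ by the Cauchy-Schwarz inequality.
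  Hence
  \begin{equation}
    \label{eq:triangle}
    |1-s(U,Y)|\le4\,|1-s(U,W)|
  \end{equation}
  for all simple $U$. Let $\sigma$ be a Galois automorphism. Since $\cC$ is
  modular, the character $\sigma\chi_U$ equals $\chi_{U'}$ for some simple $U'$.
  As dimensions are rational, $\sigma(s(U,A))=s(U',A)$ for all simple $A$. The
  claim follows from \eqref{eq:triangle} for $U'$.
\end{proof}

\subsection{Reduced tuples}
\label{subsection:reduced}

The Nichols algebra $\NA(V)$ of an object $V$ is the direct sum of the images
$\NA^n(V)$ of the quantum symmetrizers on $V^{\ot n}$. It is \emph{finite} if
$\NA^n(V)=0$ for large $n$. A \emph{tuple} is a tuple $M=(M_1,\dots,M_\theta)$
of simple objects, and $\NA(M)=\NA(M_1\oplus\dots\oplus M_\theta)$. Two entries
at different positions are \emph{neighbours} if they do not centralize each
other. The tuple is \emph{braid-indecomposable} if the resulting graph is
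connected.

Let $\langle M\rangle$ be the fusion subcategory generated by the entries of
$M$. An object of $\langle M\rangle$ is \emph{transparent} if it centralizes all
$M_i$.

\begin{defn}
  A tuple $M$ is \emph{reduced} if for all $i$ the only transparent constituent
  of $M_i\ot M_i^*$ is $\one$.
\end{defn}

The transparent simple objects with trivial twist span a Tannakian subcategory
$\mathcal{E}\simeq\mathrm{Rep}\,\Gamma$, where $\Gamma$ is a finite group. Let
$F_M:\langle M\rangle\to\overline{\cC}$ be the de-equivariantization by
$\mathcal{E}$. We recall the following facts, see \cite[\S4]{DGNO} and
\cite{Mu1}.
\begin{itemize}
  \item $\overline{\cC}$ is an integral braided fusion category of dimension
    $\dim\langle M\rangle/|\Gamma|$. It is unitary if $\cC$ is. Its only simple
    object with trivial twist which centralizes all objects is $\one$.
  \item $F_M$ is a surjective braided tensor functor. It preserves dimensions,
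    twists and Nichols algebras.
  \item $\dim\End(F_MA)$ is the dimension of the largest subobject of
    $A\ot A^*$ in $\mathcal{E}$.
  \item $\Gamma$ acts on $\overline{\cC}$ by braided autoequivalences. For
    simple $A$, the constituents of $F_MA$ form one orbit and have equal
    multiplicities.
\end{itemize}
If $A$ is simple and $Y$ is a transparent constituent of $A\ot A^*$, then
$A\subseteq Y\ot A$ implies that $q_Y=1$. Therefore $M$ is reduced if and only
if all $F_M(M_i)$ are simple. Moreover, for any $M$ the simple summands of
$F_M(M_1\oplus\dots\oplus M_\theta)$ form a reduced tuple. We call it the
\emph{reduction} of $M$.

\section{Categories with finite Nichols algebras}
\label{section:examples}

The first example shows that there is no dimension bound for tuples which are
not reduced.

\begin{exa}
  Let $(V_0,W_0)$ be a braid-indecomposable pair of one-dimensional
  Yetter-Drinfeld modules over a finite abelian group $A$, with finite Nichols
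  algebra. The sums of $n$ copies, one for each factor of $A^n$, are simple
  Yetter-Drinfeld modules $V$ and $W$ of dimension $n$ over $A^n\rtimes\Z/n$.
  Their Nichols algebra is $\NA(V_0\oplus W_0)^{\ot n}$. The reduction of
  $(V,W)$ consists of $2n$ invertible objects.
\end{exa}

The second example combines parabolic restriction \cite{CL} with
semisimplification. A similar use of semisimplification, from arXiv:2609.12895,
is described in \cite[\S1.2]{FK}.

\begin{exa}
  \label{exa:six}
  Let $\theta\ge2$ and $\xi=e^{\pi i/6}$. Let $\alpha_1,\dots,\alpha_{3\theta+2}$
  be the simple roots of type $D_{3\theta+2}$, with branch point
  $\alpha_{3\theta}$. The diagonal braiding $(\xi^{(\alpha_i,\alpha_j)})$ has a
  finite-dimensional Nichols algebra \cite{H06}. Let $\mathfrak{l}$ be the Levi
  subalgebra obtained by omitting $\alpha_3,\alpha_6,\dots,\alpha_{3\theta}$. Its
  semisimple part is $\mathfrak{sl}_3^\theta\times\mathfrak{sl}_2^2$. The
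  coinvariants with respect to the Nichols algebra of the simple roots of
  $\mathfrak{l}$ again form a Nichols algebra \cite{CL,HSbook}, namely that of
  $\theta$ minuscule $U_\xi(\mathfrak{l})$-modules. The first $\theta-1$ of them
  are $\C^3\ot(\C^3)^*$ for consecutive copies of $\mathfrak{sl}_3$, and the
  last one is $\C^3\ot\C^2\ot\C^2$.

  These are tilting modules. Factoring out the negligible morphisms \cite{AP} is
  a linear braided functor, so the symmetrizers of high degree remain zero. The
  center of $\mathfrak{l}$ only multiplies the braidings by roots of unity. We
  obtain a tuple $M$ with finite Nichols algebra in
  \[
    SU(3)_3^{\boxtimes\theta}\boxtimes SU(2)_4^{\boxtimes2}\boxtimes\mathcal{P},
  \]
  where $\mathcal{P}$ is pointed. This category is unitary \cite{We}. The vector
  representations of $SU(3)_3$ and $SU(2)_4$ have dimension $2$ and $\sqrt3$.
  Hence $\langle M\rangle$ is integral and
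  \[
    (\dim M_1,\dots,\dim M_\theta)=(4,\dots,4,6).
  \]
  The double braiding of $\C^3$ and $(\C^3)^*$ is not scalar, so $M$ is
  braid-indecomposable. Every constituent of $M_i\ot M_i^*$ other than $\one$
  has an adjoint representation as a tensor factor. The double braiding of the
  latter with the vector representation is not scalar, so $M$ is reduced.
\end{exa}

\section{Root systems}
\label{section:roots}

We grade $\NA(M)$ by $\Z^\theta$, giving $M_i$ the $i$-th standard basis vector
$\alpha_i$ as its degree. The following theorem is proved in \cite{AHS,HSbook}
for Yetter-Drinfeld modules over Hopf algebras and in \cite{Li2} for abelian
rigid braided categories. The gradings are obtained by applying it to the
category of $\Z^\theta$-graded objects.

\begin{thm}
  \label{thm:reflection}
  Let $M$ be a tuple with $\NA(M)$ finite and let $1\le i\le\theta$. For
  $j\ne i$ let $m_j$ be maximal with $(\ad M_i)^{m_j}(M_j)\ne0$. Then the
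  objects $M_i^*$, of degree $-\alpha_i$, and $(\ad M_i)^{m_j}(M_j)$, of degree
  $\alpha_j+m_j\alpha_i$, are simple. They form the reflected tuple $\rho_iM$.
  There is a graded object $K$ with
  \[
    \NA(M)\simeq K\ot\NA(M_i),\qquad \NA(\rho_iM)\simeq K\ot\NA(M_i^*),
  \]
  whose component of degree $\alpha_j+k\alpha_i$ is $(\ad M_i)^k(M_j)$.
\end{thm}

In particular, $\NA(\rho_iM)$ is finite, and reflections can be iterated. Given
a finite set $\Delta=-\Delta$ of vectors, we call a linearly independent pair
$(\alpha,\beta)$ in $\Delta$ \emph{basic} if all elements of $\Delta$ in its
span lie in $\pm(\R_{\ge0}\alpha+\R_{\ge0}\beta)$. Over Hopf algebras the next
proposition is well known \cite{HSbook}. We include a proof which works in our
setting.

\begin{pro}
  \label{pro:roots}
  Let $M$ be a tuple with $\NA(M)$ finite. There exist a finite set
  $\Delta=-\Delta$ of primitive vectors in $\Z^\theta$, called roots, and simple
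  objects $R_\beta\simeq R_{-\beta}^*$ for $\beta\in\Delta$, such that the
  following hold.
  \begin{enumerate}
    \item The simple roots $\beta_1,\dots,\beta_\theta$ of each chamber of the
      arrangement $\{\beta^\perp\mid\beta\in\Delta\}$ form a basis of
      $\Z^\theta$. The iterated reflections of $M$ are the tuples
      $(R_{\beta_1},\dots,R_{\beta_\theta})$.
    \item Let $(\alpha,\beta)$ be basic and $k\ge0$. Then
      $(\ad R_\alpha)^k(R_\beta)$ is isomorphic to $R_{\beta+k\alpha}$ if
      $\beta+k\alpha\in\Delta$, and is zero otherwise.
    \item Every iterated reflection of $M$ generates $\langle M\rangle$. It is
      braid-indecomposable if $M$ is, and reduced if $M$ is.
  \end{enumerate}
\end{pro}

\begin{proof}
  Let $N$ be an iterated reflection of $M$, let $\beta_i$ be the degree of
  $N_i$, and let $C_N$ be the cone spanned by the basis
  $\beta_1,\dots,\beta_\theta$. Let $P_N\in K_0(\cC)[\Z^\theta]$ be the graded
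  class of $\NA(N)$, and put $h(A,\beta)=\sum_n[\NA^n(A)]t^{n\beta}$. By
  Theorem~\ref{thm:reflection},
  \begin{equation}
    \label{eq:P}
    P_N=[K]\,h(N_i,\beta_i),\qquad P_{\rho_iN}=[K]\,h(N_i^*,-\beta_i).
  \end{equation}
  The Newton polytope $\Pi_N$ of $P_N$ has the vertex $0$. The edges at this
  vertex are $[0,n_i\beta_i]$, where $n_i$ is the top degree of $\NA(N_i)$. By
  \eqref{eq:P}, each of these edges is a Minkowski summand of $\Pi_N$, and
  $\Pi_{\rho_iN}=\Pi_N-n_i\beta_i$. Thus reflections move the origin along the
  edges of $\Pi_M$, and every vertex is reached. Let $\Delta$ be the set of
  primitive vectors parallel to edges of $\Pi_M$. Since all edges are Minkowski
  summands, the normal fan of $\Pi_M$ is the fan of the arrangement in (1).

  Choose a shortest gallery from the chamber of $N$ to the opposite chamber. It
  crosses each hyperplane once. So it is a sequence of reflections at objects
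  $A_1,\dots,A_n$ whose degrees $\gamma_1,\dots,\gamma_n$ are the roots in
  $C_N$, and it ends in a tuple $N'$ with $C_{N'}=-C_N$. Put
  $h_k=h(A_k,\gamma_k)$ and $h_k^*=h(A_k^*,-\gamma_k)$. Apply a character of
  $K_0(\cC)$ to all coefficients. By \eqref{eq:P}, $h_k$ divides
  $P_Nh_1^*\cdots h_{k-1}^*$. Polynomials in non-parallel directions are
  coprime, and hence
  \[
    P_N/(h_1\cdots h_n)=P_{N'}/(h_1^*\cdots h_n^*)
  \]
  is a Laurent polynomial. It has constant term $1$ and is supported in
  $C_N\cap C_{N'}=\{0\}$. Since $K_0(\cC)\ot\C$ is commutative and semisimple,
  we conclude that $P_N=h_1\cdots h_n$ in $K_0(\cC)[\Z^\theta]$.

  A factorization into series in the $t^{\gamma_k}$ with constant term $1$ is
  unique. Put $R_{\gamma_k}=A_k$ and $R_{-\gamma_k}=A_k^*$. By \eqref{eq:P} and
  uniqueness, these objects do not change if $N$ is replaced by $\rho_iN$. The
  coefficient of $t^{\beta_i}$ shows that $N_i\simeq R_{\beta_i}$. This proves
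  (1).

  A basic pair consists of two simple roots of a chamber whose closure contains
  a generic point of $\alpha^\perp\cap\beta^\perp$. So (2) follows by taking the
  coefficient of $t^{\beta+k\alpha}$ in $[K]=P_N/h(R_\alpha,\alpha)$.

  By (1), $M$ is an iterated reflection of $N$. Hence
  $\langle N\rangle=\langle M\rangle$, and a splitting of $N$ into two parts
  centralizing each other yields such a splitting of $M$. If $M$ is reduced,
  then $F_M(M)$ is a tuple of simple objects. Since $F_M$ commutes with
  reflections, so is $F_M(N)$. This proves (3).
\end{proof}

By Proposition~\ref{pro:roots}(1), $\Delta$ defines a crystallographic
arrangement, or equivalently a finite Weyl groupoid \cite{Cu}. It is irreducible
if $M$ is braid-indecomposable. We need the following part of the classification
of Cuntz and Heckenberger \cite[Thm.~1.1]{CH}.

\begin{thm}
  \label{thm:CH}
  Up to a linear isomorphism, the set of roots of an irreducible
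  crystallographic arrangement of rank $\theta\ge9$ is one of the following:
  \begin{gather*}
    \{\varepsilon_i-\varepsilon_j\mid 1\le i\ne j\le\theta+1\},\\
    \{\pm\varepsilon_i\pm\varepsilon_j\mid 1\le i<j\le\theta\}\cup
    \{\pm\varepsilon_i\mid 1\le i\le\theta\},\\
    \{\pm\varepsilon_i\pm\varepsilon_j\mid 1\le i<j\le\theta\}\cup
    \{\pm2\varepsilon_i\mid 1\le i\le k\},\quad 0\le k\le\theta.
  \end{gather*}
\end{thm}

\section{Nichols algebras over semisimple Hopf algebras}
\label{section:Nichols}

\begin{thm}
  \label{thm:main}
  Let $\cC$ be an integral braided fusion category, for example the category of
  finite-dimensional Yetter-Drinfeld modules over a semisimple complex Hopf
  algebra. Let $\theta\ge2$ and let $M=(M_1,\dots,M_\theta)$ be a reduced
  braid-indecomposable tuple in $\cC$ with $\NA(M)$ finite. Then the following
  hold for all $i$.
  \begin{enumerate}
    \item If $\theta\ge9$, then $\dim M_i\le6$.
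    \item If $\dim\cC$ is odd, then $\dim M_i=1$.
    \item If $\cC$ is unitary, then $\dim M_i<10^{13}$.
  \end{enumerate}
\end{thm}

The proof occupies Section~\ref{section:proof}. We first derive two consequences
for tuples which need not be reduced.

\begin{cor}
  \label{cor:main}
  Let $H$ be a semisimple complex Hopf algebra. Let $M$ be a
  braid-indecomposable tuple of $\theta\ge2$ simple Yetter-Drinfeld modules over
  $H$ with $\dim\NA(M)<\infty$. Then the entries of the reduction of $M$ have
  dimension at most six if $\theta\ge9$, dimension one if $\dim H$ is odd, and
  dimension less than $10^{13}$ if $H$ is a Kac algebra.
\end{cor}

\begin{proof}
  Let $M_i$ and $M_j$ be neighbours. Since $\Gamma$ permutes the constituents of
  $F_M(M_i)$ transitively, each of them has a neighbour among the constituents
  of $F_M(M_j)$. So every connected component of the reduction has at least
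  $\theta$ entries. It is reduced, because it centralizes the other components,
  and its Nichols algebra is finite. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{cor}
  \label{cor:odd}
  In the setting of Corollary~\ref{cor:main} assume that $\dim H$ is odd, and
  let $V=M_1\oplus\dots\oplus M_\theta$. Then there is a braided vector space
  $V'$ of diagonal type such that $V^{\ot n}$ and $V'^{\ot n}$ are isomorphic
  representations of the braid group for all $n$. In particular, $\NA(V)$ has
  the Hilbert series of a tensor product of Nichols algebras from the list in
  \cite{H09}.
\end{cor}

\begin{proof}
  By Corollary~\ref{cor:main}, $\overline{\cC}$ is pointed of odd dimension. So
  it is the category of vector spaces graded by an abelian group, with braiding
  given by a bicharacter. Let $V'=F_M(V)$. Both representations are isomorphic
  to $\bigoplus_Z\Hom(Z,V^{\ot n})^{\oplus d_Z}$, where $Z$ runs over the simple
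  objects of $\langle M\rangle$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{section:proof}

We first prove some trace identities for pairs of simple objects. Then we treat
the three claims of the theorem one after the other.

\subsection{General considerations}

We call a pair $(V,W)$ of simple objects an \emph{edge} if $(\ad V)(W)$ is
simple and each of $(\ad V)^2(W)$ and $(\ad W)^2(V)$ is simple or zero. By
Proposition~\ref{pro:roots}(2), $(R_\alpha,R_\beta)$ is an edge whenever
$(\alpha,\beta)$ is basic and $\alpha+\beta\in\Delta$.

Let $(V,W)$ be an edge and $D=D_{V,W}$. Then $X=(\ad V)(W)$ is the image of
$\id-D$. Since $X$ is simple,
\[
  \id-D=(1-\lambda)e
\]
for a root of unity $\lambda\ne1$ and an idempotent $e$ with image $X$. We write
$v,w,x$ for the dimensions of $V,W,X$. Then
\begin{equation}
  \label{eq:edge}
  T_W(V)=(1-\lambda)\,x/w,\qquad T_V(W)=(1-\lambda)\,x/v.
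\end{equation}
The pair $(W,V)$ is an edge with the same $X$ and $\lambda$.

On $V\ot V\ot W$ we write $c$, $D$ and $e$ for $c_{V,V}\ot\id$, $\id\ot D$ and
$\id\ot e$. The operator $cDc=D_{V,V\ot W}$ commutes with $D$. The description
of adjoint powers in \cite[Thm.~1.1]{HS} rests on an identity between braids, so
it holds in $\cC$. It says that $(\ad V)^2(W)$ is isomorphic to the image of
\begin{equation}
  \label{eq:psi}
  \psi=(\id-cDc)\,e+(1-\lambda)\,ece.
\end{equation}

\begin{lem}
  \label{lem:generic}
  Let $(V,W)$ be an edge.
  \begin{enumerate}
    \item If $Y$ is a constituent of $V\ot V^*$ but not of $X\ot X^*$, then
      $T_Y(W)=|1-\lambda|^2x/v$.
    \item $\sum_Yd_YT_Y(W)=|1-\lambda|^2(vx-x^2/w)$, where $Y$ runs over the
      constituents of $V\ot V^*$ with multiplicities.
  \end{enumerate}
\end{lem}

\begin{proof}
  (1) Let $p:Y\ot V\to V$ be non-zero. By naturality,
  \[
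    D(p\ot\id)(\id\ot D)^{-1}
    =(p\ot\id)(\id\ot c_{W,V})(D_{Y,W}\ot\id)(\id\ot c_{W,V})^{-1}.
  \]
  By \eqref{eq:slide}, $\tr_W$ of the right hand side is $\chi_Y(W)p$. On the
  left insert $D^{\pm1}=\id-(1-\lambda^{\pm1})e$. The term
  $e(p\ot\id)(\id\ot e)$ factors through a morphism $Y\ot X\to X$ and hence is
  zero. As $\tr_W(e)=x/v$, we get $\chi_Y(W)=w-(2-\lambda-\bar\lambda)x/v$.

  (2) The sum equals $wT_W(V\ot V^*)=w(v^2-|\chi_W(V)|^2)$. Now use
  \eqref{eq:edge}.
\end{proof}

\begin{pro}
  \label{pro:edge}
  Let $(V,W)$ be an edge and $x_2=\dim(\ad V)^2(W)$. There are algebraic numbers
  $a,b$ with $\|a\|\le4$ and $\|(1-\lambda)b\|\le8$ such that
  \[
    T_X(V)=a\,\frac{x_2}{x}-(1-\lambda)q_V,\qquad
    T_W(V)=b\,\frac{x_2}{x}+\lambda q_V-q_V^{-1}.
  \]
  If $\|(1-\lambda)b\|=8$ and $\one$ is the only common constituent of
  $V\ot V^*$, $W\ot W^*$ and $X\ot X^*$, then $\lambda=-1$ and $x=vw$.
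\end{pro}

\begin{proof}
  Taking the partial trace over the first factor and using \eqref{eq:curl} and
  \eqref{eq:slide}, we find that $\tr(c^{\pm1}e)=q_V^{\pm1}x$ and
  $\tr(ecec^{-1})=x^2/w$. Hence
  \begin{align*}
    \tr(\psi)&=x\big(T_X(V)+(1-\lambda)q_V\big),\\
    \tr(\psi c^{-1})&=x\big(q_V^{-1}-\lambda q_V+T_W(V)\big).
  \end{align*}
  The operators $c$ and $D$ act on the spaces $\Hom(Z,V\ot V\ot W)$ for simple
  $Z$. Here $\psi$ has rank one if $Z\simeq(\ad V)^2(W)$, and is zero otherwise.
  So $\psi$ is non-zero on at most one composition factor $L$ of these
  representations. Then $\tr(\psi)=ax_2$ and $\tr(\psi c^{-1})=bx_2$, where $a$
  and $b$ are the traces of $\psi$ and $\psi c^{-1}$ on $L$. If there is no such
  $L$, put $a=b=0$.

  The operator $(cD)^2$ commutes with $c$ and $D$, so it is a scalar on $L$.
  Thus a multiple of $cD$ and $\id-2e$ are involutions generating $\End(L)$. Hence
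  $L$ is an irreducible representation of the infinite dihedral group, and
  $\dim L\le2$. Note that $c$ has finite order.

  If $\dim L=1$, then $e=1$ and $c=\mu$ on $L$ for a root of unity $\mu$, and
  \[
    a=(1+\mu)(1-\lambda\mu),\qquad b=a\mu^{-1}.
  \]
  Assume that $\dim L=2$. Then $c$ has two different eigenvalues $\mu_1,\mu_2$ on
  $L$, the idempotent $e$ has rank one, and $(cD)^{\pm1}$ has trace zero. The
  last fact gives
  \[
    (1-\lambda^{\pm1})\,ec^{\pm1}e=(\mu_1^{\pm1}+\mu_2^{\pm1})\,e,\qquad
    (cD)^2=-\det(cD)=-\lambda\mu_1\mu_2
  \]
  on $L$. So $cDce=-\mu_1\mu_2e$ and $\psi=ae$, where
  \[
    a=(1+\mu_1)(1+\mu_2),\qquad (1-\lambda^{-1})b=a(\mu_1^{-1}+\mu_2^{-1}).
  \]
  The bounds on $a$ and $b$ follow. Moreover, $\|(1-\lambda)b\|=8$ only if
  $\dim L=1$ and $\lambda=-1$. In this case $ecec^{-1}e=1$ on $L$.

  It remains to show that $ecec^{-1}e=\frac{x}{vw}e$ if $\one$ is the only common
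  constituent. The idempotent $e\in\End(V\ot W)$ is a sum of morphisms
  $(\id\ot p)(p'\ot\id)$ with $p':V\to V\ot Y$, $p:Y\ot W\to W$ and $Y$ simple.
  So $cec^{-1}$ is the sum of the morphisms $(\id\ot\tilde p)(p'\ot\id)$, where
  \[
    \tilde p=(\id\ot p)(c_{V,Y}^{-1}\ot\id):Y\ot V\ot W\to V\ot W.
  \]
  A term contributes to $ecec^{-1}e$ only if $p$, $p'$ and
  $e\tilde p(\id\ot e):Y\ot X\to X$ are all non-zero, which forces $Y\simeq\one$.
  Thus $ecec^{-1}e$ is a multiple of $e$. The factor is $x/(vw)$, because
  $\tr(ecec^{-1})=x^2/w$ and $e$ has trace $vx$ on $V\ot V\ot W$.
\end{proof}

\begin{cor}
  \label{cor:ratio}
  Let $(V,W)$ be an edge, $y=\dim(\ad W)^2(V)$ and $h=\|1-\lambda\|$. Then
  \[
    \|T_W(X)\|\le\frac{2x+4y}{w},\qquad \frac{hx}{v}\le2+\frac{8y}{hx}.
  \]
  If the second inequality is an equality and $\one$ is the only common
  constituent of $V\ot V^*$, $W\ot W^*$ and $X\ot X^*$, then $\lambda=-1$ and
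  $x=vw$.
\end{cor}

\begin{proof}
  Apply Proposition~\ref{pro:edge} to $(W,V)$. For the first inequality use
  $wT_W(X)=xT_X(W)$. For the rest use \eqref{eq:edge} and a Galois automorphism
  $\sigma$ with $|1-\sigma(\lambda)|=h$.
\end{proof}

\begin{lem}
  \label{lem:ear}
  Let $(V,W)$ be an edge with $(\ad V)^2(W)=0$. Let $U$ be simple and let $U'$
  be a constituent of $U\ot V$. Then
  \[
    q_U\big(T_{U'}(X)-T_U(X)\big)+q_{U'}\big(T_{U'}(W)-T_U(W)\big)=0.
  \]
\end{lem}

\begin{proof}
  We omit identity morphisms. For an object $B$ let
  $J_B\in\End(U\ot V\ot B)$ be as in \eqref{eq:J}, and put
  $E_B=\tr_B((\id-D_{V,B})J_B)$. By \eqref{eq:J} and \eqref{eq:slide}, $E_B$
  acts on $U'$ by $T_{U'}(B)-T_U(B)$. Clearly $E_W=(1-\lambda)\tr_W(eJ_W)$.

  On $U\ot V\ot V\ot W$ the idempotent $e$ acts on the last two factors and
  commutes with $J_{V\ot W}$. Since $\psi=0$, Equation~\eqref{eq:psi} gives
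  \[
    E_X=-(1-\lambda)\,\tr_{V\ot W}(cJ_{V\ot W}e).
  \]
  Let $G=D_{U,V\ot W}\,e\in\End(U\ot V\ot W)$. As $c_{V,V\ot W}=c_{V,W}c$,
  naturality yields $cJ_{V\ot W}e=c_{V,W}^{-1}(G\ot\id_V)c_{V,W}c$. By
  \eqref{eq:slide} and \eqref{eq:curl}, $E_X=-(1-\lambda)q_V\tr_W(G)$.

  Both $D_{U\ot V,W}D_{U,V}$ and $D_{V,W}D_{U,V\ot W}$ are the full twist on
  three strands. Hence $D_{U,V\ot W}=J_WD_{U,V}$ by \eqref{eq:J}. This operator
  commutes with $e$, so $G=eJ_WD_{U,V}$ and $E_X=-q_VE_WD_{U,V}$. Finally,
  $q_VD_{U,V}$ acts on $U'$ by $q_{U'}/q_U$.
\end{proof}

\subsection{Large rank}

In this subsection let $M$ be as in Theorem~\ref{thm:main} with $\theta\ge9$. Then
$\Delta$ is one of the sets in Theorem~\ref{thm:CH}. Except in the first case we
allow negative indices, with $\varepsilon_{-i}=-\varepsilon_i$. Indices denoted
by different letters have different absolute values. Put
\[
  R_{ij}=R_{\varepsilon_i-\varepsilon_j},\qquad d_{ij}=\dim R_{ij}.
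\]
A root \emph{involves} $i$ if its coefficient of $\varepsilon_i$ is non-zero. By
Proposition~\ref{pro:roots}(2), $R_{ij}$ centralizes $R_\beta$ if $\beta$
involves neither $i$ nor $j$.

We say that a simple object \emph{lives at} $i$ if it centralizes $R_\beta$ for
all roots $\beta$ not involving $i$. Since
$R_{\pm i,\pm j}\subseteq R_{\pm i,k}\ot R_{k,\pm j}$, a constituent of
$R_{ij}\ot R_{ij}^*$ which lives at $i$ and at $j$ is transparent. Hence it is
$\one$, by Proposition~\ref{pro:roots}(3). We will use the edges
\begin{equation}
  \label{eq:edges}
  (V,W,X)=(R_{ij},R_{jk},R_{ik})\quad\text{and}\quad
  (V,W,X)=(R_{ij},R_{\varepsilon_j},R_{\varepsilon_i}),
\end{equation}
the latter if $\varepsilon_j$ is a root.

\begin{lem}
  \label{lem:twovalues}
  Let $(V,W)$ be an edge as in \eqref{eq:edges} and $Y$ a constituent of
  $V\ot V^*$. Then $T_Y(W)=0$ if $Y$ lives at $i$, and $T_Y(W)=|1-\lambda|^2x/v$
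  otherwise.
\end{lem}

\begin{proof}
  The first claim is clear. Assume that $T_Y(W)\ne|1-\lambda|^2x/v$. Then
  $Y\subseteq X\ot X^*$ by Lemma~\ref{lem:generic}(1). So $Y$ centralizes
  $R_{jl}$ for every index $l$ which does not occur in the edge. By
  Lemma~\ref{lem:generic}(1) for $(R_{ij},R_{jl})$, we get
  $Y\subseteq R_{il}\ot R_{il}^*$ for all these $l$. Given a root $\beta$ not
  involving $i$, choose $l$ such that $\beta$ does not involve $l$. Then $Y$
  centralizes $R_\beta$. Thus $Y$ lives at $i$.
\end{proof}

\begin{lem}
  \label{lem:r}
  There are numbers $r_i=r_{-i}\in\{1,2,3,4\}$ with $d_{ij}^2=r_ir_j$ for all
  $i,j$. For the edges in \eqref{eq:edges}, $vw/x=r_j$, and $|1-\lambda|^2/r_j$
  is an algebraic integer.
\end{lem}

\begin{proof}
  Let $r_i$ be the total dimension of the constituents of $R_{ij}\ot R_{ij}^*$
  living at $i$. By Lemmas \ref{lem:twovalues} and \ref{lem:generic}(2),
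  $r_i=vx/w$ for all edges in \eqref{eq:edges}. In particular,
  $r_i=d_{ij}d_{ik}/d_{jk}$. This expression is symmetric in $j$ and $k$, so $r_i$
  does not depend on $j$. It also shows that $r_ir_j=d_{ij}^2$, and hence
  $vw/x=r_j$. Further, $r_{-i}=r_i$ since $R_{-i,-j}\simeq R_{ij}^*$.

  Let $Y\not\simeq\one$ be a constituent of $V\ot V^*$ living at $j$. It does not
  live at $i$. By Lemma~\ref{lem:twovalues},
  \[
    T_W(Y)=d_YT_Y(W)/w=d_Y|1-\lambda|^2/r_j.
  \]
  Summing over these $Y$, we see that $(r_j-1)|1-\lambda|^2/r_j$ is an algebraic
  integer. So $|1-\lambda|^2/r_j$ is a non-zero algebraic integer, and
  $r_j\le4$.
\end{proof}

\begin{lem}
  \label{lem:short}
  If $\varepsilon_i\in\Delta$, then $\dim R_{\varepsilon_i}\le6$.
\end{lem}

\begin{proof}
  Consider the second edge in \eqref{eq:edges} and put $t=\|1-\lambda\|\,x/v$.
  The object $(\ad W)^2(V)\simeq R_{i,-j}$ has dimension $v$ by
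  Lemma~\ref{lem:r}. So Corollary~\ref{cor:ratio} gives $t\le2+8/t$, that is,
  $t\le4$. A common constituent of $V\ot V^*$, $W\ot W^*$ and $X\ot X^*$
  centralizes $R_{jk}$ and $R_{ik}$. By Lemma~\ref{lem:twovalues} it lives at $i$
  and at $j$, so it is $\one$. Hence $t=4$ implies that $\lambda=-1$ and
  $r_j=vw/x=1$.

  Assume that $x\ge7$. By Lemma~\ref{lem:r}, $\|1-\lambda\|\ge\sqrt{r_j}$, and so
  $t\ge x/\sqrt{r_i}$. Thus $r_i=4$ and $v=2\sqrt{r_j}\in\{2,4\}$. If $v=2$, then
  $\lambda\ne-1$, because $t\le4$. In both cases $x$ is even by
  \eqref{eq:edge} and Lemma~\ref{lem:T}(4). Then $x\ge8$ and $t=4$. It follows
  that $\lambda=-1$ and $v=2$, which we have just excluded.
\end{proof}

\begin{lem}
  \label{lem:long}
  If $2\varepsilon_i\in\Delta$, then $\dim R_{2\varepsilon_i}\le6$.
\end{lem}

\begin{proof}
  Consider the edge with $(V,W,X)=(R_{2\varepsilon_i},R_{-i,j},R_{ij})$. Here
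  $x=w\le4$ by Lemma~\ref{lem:r}, and $v$ divides $2x$ by Lemma~\ref{lem:T}(4).
  Assume that $v>6$. Then $v=8$, $x=4$ and $\lambda=-1$. This holds for every
  $j$, so all $r_k$ are equal to $4$.

  Let $Y\not\simeq\one$ be a constituent of $V\ot V^*$. If $Y$ is not a
  constituent of $X\ot X^*$, then $T_Y(W)=2$ by Lemma~\ref{lem:generic}(1).
  Assume that $Y\subseteq R_{ij}\ot R_{ij}^*$. Since $V$ centralizes $R_{jk}$, so
  does $Y$. By Lemmas \ref{lem:twovalues} and \ref{lem:generic}(1), $Y$ lives at
  $i$ and is a constituent of $R_{ik}\ot R_{ik}^*$. Hence it does not live at
  $k$. Now $R_{ik}=R_{-k,-i}$, and the edge $(R_{-k,-i},W)$ has eigenvalue $-1$
  by Lemma~\ref{lem:r}. So Lemma~\ref{lem:twovalues} gives $T_Y(W)=4$.

  Therefore $\sum_Yd_YT_Y(W)\ge2\cdot63$. But this sum equals $4(32-4)=112$ by
  Lemma~\ref{lem:generic}(2), a contradiction.
\end{proof}

\subsection{Odd dimension}

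In this subsection all categories have odd dimension. This property passes to
fusion subcategories and to de-equivariantizations.

\begin{pro}
  \label{pro:oddpair}
  Let $M$ be a reduced braid-indecomposable pair with $\NA(M)$ finite. Then all
  $R_\beta$ are invertible.
\end{pro}

\begin{proof}
  Let $w$ be the largest dimension of an $R_\beta$. By
  Proposition~\ref{pro:roots}, $\alpha+\beta$ is a root for every basic pair
  $(\alpha,\beta)$. The eigenvalue $\lambda$ of the edge $(R_\alpha,R_\beta)$ has
  odd order. So $\dim R_\beta$ divides $\dim R_{\alpha+\beta}$ by \eqref{eq:edge}
  and Lemma~\ref{lem:T}(4).

  Among the basic pairs with $\dim R_\beta=w$ choose one for which the open cone
  spanned by $\alpha$ and $\delta=\alpha+\beta$ contains the fewest roots. We
  claim that it contains none. Otherwise let $\gamma$ be the root in this cone
  which is closest in angle to $\delta$. Then $(\gamma,-\delta)$ is basic and
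  $\dim R_{-\delta}=w$. Both $(\alpha,\delta)$ and $(\gamma,\delta)$ are bases of
  $\Z^2$, so $\gamma=\alpha+k\delta$ with $k\ge1$. The open cone spanned by
  $\gamma$ and $\gamma-\delta$ lies in the previous one and does not contain
  $\gamma$. This contradicts our choice.

  Thus $2\alpha+\beta\notin\Delta$. The edge $(V,W)=(R_\alpha,R_\beta)$ is reduced
  and satisfies $(\ad V)^2(W)=0$ and $x=w$. Put $q=q_V$.
  Lemma~\ref{lem:ear} for $(U,U')=(\one,V)$ gives $T_V(X)=-qT_V(W)$. By
  Lemma~\ref{lem:T}(1) this forces $q\ne1$, and hence $q^2\ne1$.

  Let $Y\not\simeq\one$ be a constituent of $V\ot V^*$. Lemma~\ref{lem:ear} for
  $(Y,V)$ gives
  \begin{equation}
    \label{eq:ear}
    qT_Y(W)+q_YT_Y(X)=q(1-q_Y)(1-\lambda)\,w/v.
  \end{equation}
  Suppose that $q_Y=1$. Comparing Lemma~\ref{lem:ear} for $(V^*,Y)$ and for
  $(V^*,\one)$, we get $T_Y(W)+qT_Y(X)=0$. Together with \eqref{eq:ear} and
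  $q^2\ne1$, this shows that $Y$ centralizes $W$ and $X$. As
  $V\subseteq X\ot W^*$, the object $Y$ is transparent, a contradiction. Hence
  $q_Y\ne1$.

  Let $\ell$ be a prime dividing $v$, and choose $Y$ with $\ell\nmid d_Y$. By
  Lemma~\ref{lem:T}(2), the left hand side of \eqref{eq:ear} is divisible by
  $w_\ell$. So $(1-q_Y)(1-\lambda)/v_\ell$ is a non-zero algebraic integer, and
  $v_\ell\le4$. Since $v$ is odd, $v\in\{1,3\}$. Lemma~\ref{lem:odd} and the
  previous paragraph exclude $v=3$.

  So $v=1$. Since $\lambda$ has odd order, $\|1-\lambda\|\ge\sqrt3$. Also,
  $\dim(\ad W)^2(V)\le w=x$. Hence $w\le2/\sqrt3+8/3<4$ by
  Corollary~\ref{cor:ratio}. If $w=3$, then $W\ot W^*$ has a constituent
  $g\not\simeq\one$ centralizing $W$, by Lemma~\ref{lem:odd}. The invertible
  object $V$ centralizes $W\ot W^*$, so $g$ is transparent, a contradiction.
  Thus $w=1$.
\end{proof}

We call a pair $(U,W)$ \emph{split} if its reduction consists of invertible
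objects.

\begin{lem}
  \label{lem:split}
  Let $N$ be a reduced tuple with $\NA(N)$ finite, and let $W$ be an entry with
  at least one neighbour. If $(U,W)$ is split for every neighbour $U$ of $W$,
  then $W$ is invertible.
\end{lem}

\begin{proof}
  Let $Z$ be the largest subobject of $W\ot W^*$ centralizing $W$. For a
  neighbour $U$ let $Z_U$ be the largest subobject of $Z$ centralizing $U$, and
  let $F=F_{(U,W)}$. Then $FW=L_1\oplus\dots\oplus L_w$ with $L_i$ invertible and
  $w=\dim W$. By \S\ref{subsection:reduced}, $\dim Z_U=\dim\End(FW)\ge w$.

  Write $i\sim j$ if $L_i\ot L_j^*$ centralizes $FW$. By the transitivity of the
  action of $\Gamma$, all classes of this equivalence relation have the same size
  $n$. This size divides $w$, so it is odd. Suppose that $n\ge3$. Three objects in
  one class span a braiding of diagonal type with $q_{ii}=q_W$ and
  $q_{ij}q_{ji}=q_W^2$. Let $m$ be the order of $q_W$. If $m=1$, the Nichols
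  algebra contains a polynomial ring. Otherwise $m\ge3$, and the braiding is of
  Cartan type with all off-diagonal Cartan entries equal to $2-m<0$. This
  $3\times3$ matrix is not of finite type, so the Nichols algebra is
  infinite-dimensional \cite{H06}. Both contradict the finiteness of $\NA(FW)$.

  Thus $n=1$ and $\dim Z=\dim FZ\le w$. It follows that $Z=Z_U$ has dimension
  $w$, for every neighbour $U$. So $Z$ is transparent, and $w=1$.
\end{proof}

\begin{pro}
  \label{pro:split}
  Every braid-indecomposable pair $(U,W)$ with finite Nichols algebra is split.
\end{pro}

\begin{proof}
  We use induction on $d_U+d_W$, for all categories of odd dimension at once. If
  the pair is reduced, apply Proposition~\ref{pro:oddpair}. Otherwise its
  reduction $N$ has at least three entries. Then all pairs of neighbours in $N$
  are split by induction. As in the proof of Corollary~\ref{cor:main}, every
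  entry of $N$ has a neighbour. By Lemma~\ref{lem:split}, all entries of $N$ are
  invertible.
\end{proof}

\subsection{Unitary categories}

\begin{pro}
  \label{pro:unitary}
  Let $M$ be as in Theorem~\ref{thm:main} and assume that $\cC$ is unitary. Then
  the largest dimension $w$ of an object $R_\beta$ divides
  \[
    2^6\cdot3^3\cdot5^2\cdot7^2\cdot11\cdot13\cdot17\cdot19\cdot23.
  \]
\end{pro}

\begin{proof}
  By Proposition~\ref{pro:roots}, we may assume that $M$ has an entry $W$ of
  dimension $w$. Let $V$ be any neighbour of $W$. Then $(V,W)$ is an edge, and
  both $x$ and $y=\dim(\ad W)^2(V)$ are at most $w$. By \eqref{eq:edge} and
  Corollary~\ref{cor:ratio},
  \begin{equation}
    \label{eq:bounds}
    \|T_W(V)\|\le2,\qquad \|T_W(X)\|\le6.
  \end{equation}
  Moreover, Lemma~\ref{lem:T}(4) and Corollary~\ref{cor:ratio} leave three
  cases:
  \begin{itemize}
    \item $\lambda\ne-1$, $x=w$, and $w/v$ is an integer at most $10$;
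    \item $\lambda=-1$, $x=w$, and $2w/v$ is an integer at most $6$;
    \item $\lambda=-1$, $x=w/2$, and $w/v$ is an integer at most $10$.
  \end{itemize}
  In each case $w$ divides $2x$, and $w$ divides $kv$ for some $k\le10$.

  Let $\ell$ be a prime dividing $w$. By Lemma~\ref{lem:T}(3), $W\ot W^*$ has a
  constituent $Y\not\simeq\one$ with $\ell\nmid d_Y$. By Lemmas \ref{lem:T} and
  \ref{lem:unitary}, every simple object $U$ which is not centralized by $Y$
  satisfies
  \begin{equation}
    \label{eq:burnside}
    (d_U)_\ell\le\|T_Y(U)\|\le4\|T_W(U)\|.
  \end{equation}
  Since $Y$ is not transparent, it fails to centralize $W$ or a neighbour of $W$.

  Assume that $Y$ does not centralize some neighbour $V$. Then $v_\ell\le8$ by
  \eqref{eq:bounds} and \eqref{eq:burnside}. As $w$ divides $kv$, we get
  $\ell\le7$, and $w_\ell$ is at most $2^6$, $3^3$, $5^2$ or $7^2$, respectively.

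  Otherwise $Y$ centralizes all neighbours of $W$ but not $W$ itself. Choose a
  neighbour $V$. Since $W\subseteq V^*\ot X$, the object $Y$ does not centralize
  $X$. Then $x_\ell\le24$ by \eqref{eq:bounds} and \eqref{eq:burnside}. As $w$
  divides $2x$, the claim follows.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}

Every $M_i$ is one of the objects $R_\beta$. Claim (1) follows from
Theorem~\ref{thm:CH} and Lemmas \ref{lem:r}, \ref{lem:short} and \ref{lem:long}.
Claim (2) follows from Proposition~\ref{pro:split} and Lemma~\ref{lem:split}.
Claim (3) follows from Proposition~\ref{pro:unitary}, since the product displayed
there is less than $10^{13}$. \qed

\begin{thebibliography}{99}

\bibitem{AP}
H.~H. Andersen and J.~Paradowski.
Fusion categories arising from semisimple Lie algebras.
\emph{Comm. Math. Phys.}, 169:563--588, 1995.

\bibitem{FK}
N.~Andruskiewitsch, I.~Angiono, I.~Heckenberger, S.~Lentner, C.~Reiher, and
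L.~Vendramin.
Higher Fomin-Kirillov algebras are infinite-dimensional.
arXiv:2610.10144.

\bibitem{AHS}
N.~Andruskiewitsch, I.~Heckenberger, and H.-J. Schneider.
The Nichols algebra of a semisimple Yetter-Drinfeld module.
\emph{Amer. J. Math.}, 132:1493--1547, 2010.

\bibitem{AHV}
N.~Andruskiewitsch, I.~Heckenberger, and L.~Vendramin.
Pointed Hopf algebras of odd dimension and Nichols algebras over solvable groups.
arXiv:2411.02304.

\bibitem{AS}
N.~Andruskiewitsch and H.-J. Schneider.
Lifting of quantum linear spaces and pointed Hopf algebras of order $p^3$.
\emph{J. Algebra}, 209:658--691, 1998.

\bibitem{BM}
S.~Berman and R.~V. Moody.
Lie algebras graded by finite root systems and the intersection matrix algebras
of Slodowy.
\emph{Invent. Math.}, 108:323--347, 1992.

\bibitem{Cu}
M.~Cuntz.
Crystallographic arrangements: Weyl groupoids and simplicial arrangements.
\emph{Bull. Lond. Math. Soc.}, 43:734--744, 2011.

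\bibitem{CH}
M.~Cuntz and I.~Heckenberger.
Finite Weyl groupoids.
\emph{J. Reine Angew. Math.}, 702:77--108, 2015.

\bibitem{CL}
M.~Cuntz and S.~Lentner.
A simplicial complex of Nichols algebras.
\emph{Math. Z.}, 285:647--683, 2017.

\bibitem{DGNO}
V.~Drinfeld, S.~Gelaki, D.~Nikshych, and V.~Ostrik.
On braided fusion categories I.
\emph{Selecta Math. (N.S.)}, 16:1--119, 2010.

\bibitem{Et}
P.~Etingof.
On Vafa's theorem for tensor categories.
\emph{Math. Res. Lett.}, 9:651--657, 2002.

\bibitem{EGNO}
P.~Etingof, S.~Gelaki, D.~Nikshych, and V.~Ostrik.
\emph{Tensor categories}.
Math. Surveys Monogr. 205. Amer. Math. Soc., 2015.

\bibitem{ENO}
P.~Etingof, D.~Nikshych, and V.~Ostrik.
Weakly group-theoretical and solvable fusion categories.
\emph{Adv. Math.}, 226:176--205, 2011.

\bibitem{Ga}
C.~Galindo.
On braided and ribbon unitary fusion categories.
\emph{Canad. Math. Bull.}, 57:506--510, 2014.

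\bibitem{H06}
I.~Heckenberger.
The Weyl groupoid of a Nichols algebra of diagonal type.
\emph{Invent. Math.}, 164:175--188, 2006.

\bibitem{H09}
I.~Heckenberger.
Classification of arithmetic root systems.
\emph{Adv. Math.}, 220:59--124, 2009.

\bibitem{HS}
I.~Heckenberger and H.-J. Schneider.
Nichols algebras over groups with finite root system of rank two I.
\emph{J. Algebra}, 324:3090--3114, 2010.

\bibitem{HSbook}
I.~Heckenberger and H.-J. Schneider.
\emph{Hopf algebras and root systems}.
Math. Surveys Monogr. 247. Amer. Math. Soc., 2020.

\bibitem{HV2}
I.~Heckenberger and L.~Vendramin.
Nichols algebras over groups with finite root system of rank two II.
\emph{J. Group Theory}, 17:1009--1034, 2014.

\bibitem{HV}
I.~Heckenberger and L.~Vendramin.
A classification of Nichols algebras of semisimple Yetter-Drinfeld modules over
non-abelian groups.
\emph{J. Eur. Math. Soc.}, 19:299--356, 2017.

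\bibitem{HVrank2}
I.~Heckenberger and L.~Vendramin.
The classification of Nichols algebras over groups with finite root system of
rank two.
\emph{J. Eur. Math. Soc.}, 19:1977--2017, 2017.

\bibitem{Li1}
B.~Li.
Classification of finite-dimensional Nichols algebras of rank two in twisted
Yetter-Drinfeld categories.
arXiv:2609.09812.

\bibitem{Li2}
B.~Li.
Reflections of Nichols algebras in braided monoidal categories.
arXiv:2611.08900.

\bibitem{LLZ}
M.~Liu, G.~Liu, and K.~Zhou.
Finite dimensional Nichols algebras over $H_{c:\sigma_0}$ of Kashina.
arXiv:2207.11863.

\bibitem{Mu1}
M.~M\"uger.
Galois theory for braided tensor categories and the modular closure.
\emph{Adv. Math.}, 150:151--201, 2000.

\bibitem{Mu2}
M.~M\"uger.
From subfactors to categories and topology II.
\emph{J. Pure Appl. Algebra}, 180:159--219, 2003.

\bibitem{NS}
S.-H. Ng and P.~Schauenburg.
Frobenius-Schur indicators and exponents of spherical categories.
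\emph{Adv. Math.}, 211:34--71, 2007.

\bibitem{We}
H.~Wenzl.
$C^*$ tensor categories from quantum groups.
\emph{J. Amer. Math. Soc.}, 11:261--282, 1998.

\bibitem{WWH}
Y.~Wu, H.~Wang, and N.~Hu.
Some classifications of finite-dimensional Hopf algebras over the Hopf algebra
$H_{b:x^2y}$ of Kashina.
arXiv:2602.01275.

\end{thebibliography}
\end{document}
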